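\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Localization within Hartree-Fock theory]{On localization within Hartree-Fock theory for rough disorder and strong interactions}
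\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exponential decay of the averaged eigenfunction correlators is proved at large disorder for random Schr\"odinger operators with a self-consistent effective potential. The single-site distribution is only assumed to be H\"older continuous and the interaction only summable. The coupling ranges over an explicit stability region, which at positive temperature contains positive definite interactions of any strength. We also show that localization of the Anderson model persists under weak interactions wherever it holds. Hence, as the interaction vanishes, the large disorder threshold is asymptotically at most the true critical disorder of the Anderson model. An example shows that the stability condition cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Localization at large disorder is well understood for the Anderson model on $\Z^d$. The fractional moment method \cite{AM,Aiz,ASFH,AW} gives exponential decay of the averaged eigenfunction correlators, and it allows H\"older continuous single-site distributions. Multiscale analysis relies less on the structure of the model, but its usual output is subexponential decay \cite{GK}; an exponential rate was reached by a multiscale method in \cite{Imb}. Potentials which depend on the random variables in a non-monotone way are treated in \cite{Bou,ESS,IM,Kru,LPTV}, with finite range or exponentially decaying dependence.

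Mean field theories lead to potentials which are non-monotone, nonlinear and of infinite range. The operators considered here are
\begin{equation}\label{eq:model}
H_\omega=A+\lambda V_\omega+gV_{\eff,\omega},\qquad
V_{\eff,\omega}(n)=\sum_{m\in\Z^d}a(n,m)\langle\delta_m,F(H_\omega)\delta_m\rangle ,
\end{equation}
the main example of $F$ being the Fermi-Dirac function. Ducatez \cite{Duc} proved spectral localization for a related zero temperature model with an exchange term and a spectral gap. Matos and Schenker \cite{MS} obtained exponential decay of correlators for weak on-site interactions at positive temperature.

The closest result to ours is that of Matos \cite[Theorem 1 and Corollary 2]{Mat}. It gives exponential decay of correlators for \eqref{eq:model} above a large disorder threshold, under three restrictions. The product $|g|\|F\|_\infty$ is small. The kernel $a$ decays sufficiently fast. The single-site distribution has a density $\rho$ which is positive on all of $\R$ and has a Lipschitz logarithm. As $|g|\|F\|_\infty\to0$, the threshold of \cite{Mat} tends to the largest root $\lambda_{\mathrm{And}}$ of
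\begin{equation}\label{eq:And}
\lambda=2\|\rho\|_\infty\,\mu_d\,e\ln\big(\lambda/(2\|\rho\|_\infty)\big),
\end{equation}
where $\mu_d$ is the connective constant. This number is Schenker's upper bound \cite{Sch} for the critical disorder of the Anderson model.

This note improves that result in four respects.
\begin{itemize}
\item Every H\"older continuous distribution is allowed, with no moment condition. This covers all bounded densities and many singular measures. Even the uniform distribution is excluded in \cite{MS,Mat}.
\item The coupling need not be small. For the Fermi-Dirac function and a positive definite summable pair interaction, every $g\ge0$ is allowed at every positive temperature. For on-site interactions we cover, apart from its endpoint, the whole range of $g$ in which the finite volume equations are uniquely solvable.
\item No decay rate is required of $a$ beyond summability.
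\item In the weak coupling limit, $\lambda_{\mathrm{And}}$ is replaced by the true critical disorder $\lambda_c$ of the Anderson model. For $d\geq 2$ and each density covered in \cite{Mat}, one has $\lambda_c<\lambda_{\mathrm{And}}$.
\end{itemize}

The proofs in \cite{MS,Mat} bound the conditional density of the full potential at one site, given its values elsewhere. Changing the full potential at a single site moves all the random variables, which is why $\log\rho$ has to be regular there. We use neither conditional densities nor fractional moments of the interacting model. Instead we show that an eigenfunction which fails to decay produces many local resonances, and we bound their joint probability by moving one random variable per resonance.

Several ingredients have precedents. Analyticity replaces monotonicity in \cite{Bou,Kru}, through Cartan's lemma. Polynomial truncation followed by B\'ezout's theorem is standard for quasi-periodic operators \cite{BG}. Combining several random variables to obtain a perturbation of definite sign is a known device for alloy-type models, see \cite{LPTV}. The prominence of a peak, used in Section \ref{sec:geom}, is its persistence in the sense of \cite{ELZ}. Our finite volume criterion is modelled on those of \cite{ASFH,GK}.

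\section{Model, main results and outline of the proofs}

We write $|x|=\max_i|x_i|$ on $\Z^d$. For a matrix $M$, we denote by $\|M\|$ its norm on $\ell^2$, by $\|M\|_{\infty,\infty}$ its norm on $\ell^\infty$, and we set $\|M\|_S=\max\{\|M\|_{\infty,\infty},\|M^T\|_{\infty,\infty}\}$. The hypotheses on \eqref{eq:model} are the following.
\begin{enumerate}
\item\label{a1} $A$ is the adjacency operator of the nearest neighbor graph $\Z^d$, and $\lambda>0$.
\item\label{a2} $V_\omega$ is multiplication by independent random variables $\omega(n)$ with a common law $\rho$. There are $\tau\in(0,1]$ and $C_\rho$ with $\rho(J)\le C_\rho|J|^\tau$ for all intervals $J$.
\item\label{a3} $V_{\eff,\omega}$ is a bounded real solution of \eqref{eq:model}.
\item\label{a4} $F$ is analytic and bounded by $\|F\|_\infty$ on a strip $\{|\mathrm{Im}\,z|<\eta\}$, and real on $\R$. We put $L_F=\sup_\R|F'|$.
\item\label{a5} $g$ and $a$ are real and $\|a\|_S<\infty$. We put $b=|g|\,\|a\|_S\|F\|_\infty$.
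\item\label{a6} (Stability.) At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $b\le b_*$, where $b_*=b_*(d,\eta)>0$ is given in \eqref{eq:bstar}.
\item $|a(n,m)|\le\alpha(n-m)$ with $\alpha\in\ell^1(\Z^d)$, and $|g|\,\|a\|L_F<1$.
\item $|a(n,m)|\le\alpha(n-m)$ with $\alpha\in\ell^1(\Z^d)$, $a$ is symmetric, $F$ is non-increasing on $\R$, and $1+L_F\inf\sigma(ga)>0$.
\end{enumerate}
\end{enumerate}

\begin{Rem}
For $F(z)=(1+e^{\beta(z-\bar\mu)})^{-1}$ we have $L_F=\beta/4$, and the inequality in (c) reads $\inf\sigma(ga)>-4/\beta$. It holds for all $\beta>0$ and $g\ge0$ when $a$ is positive semidefinite. For $a(n,m)=\delta_{nm}$ it reads $g>-4/\beta$. If $g<-4/\beta$, then $U\mapsto U-gF(U)$ is not injective, so uniqueness fails already on a single site.
\end{Rem}

For a finite set $\Lambda$, let $H_{\omega,\Lambda}$ be defined by \eqref{eq:model} with $A$ and $a$ replaced by their restrictions $A_\Lambda$ and $a_\Lambda$. Under assumption \ref{a6} the solution exists and is unique, both in finite and in infinite volume (Lemma \ref{lem:structure} and the Appendix). For $\Lambda'\subset\Lambda$ and an interval $I$, set
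\[
Q^{\Lambda'}_{I,\Lambda}(m,n)=\sup_{\varphi}\big|\langle\delta_m,\varphi(H^{\Lambda'}_{\omega,\Lambda})\delta_n\rangle\big|,
\]
where $H^{\Lambda'}_{\omega,\Lambda}$ is the restriction of $H_{\omega,\Lambda}$ to $\ell^2(\Lambda')$ and $\varphi$ runs over Borel functions with $|\varphi|\le\one_I$. We call the model \emph{localized on $I$} if there are $C,c>0$ such that
\begin{equation}\label{eq:loc}
\E\big(Q^{\Lambda'}_{I,\Lambda}(m,n)\big)\le Ce^{-c|m-n|}\qquad\text{for all finite }\Lambda\text{, all }\Lambda'\subset\Lambda\text{ and }m,n\in\Lambda'.
\end{equation}

\begin{thm}\label{thm:large}
Under assumptions \ref{a1}--\ref{a6} there is $\lambda_0<\infty$ such that the model is localized on $\R$ for all $\lambda\ge\lambda_0$. In case \ref{a6}(a), $\lambda_0$ depends only on $d,\eta,\tau$ and $C_\rho$.
\end{thm}

\begin{Rem}
For open $I$, the bound \eqref{eq:loc} passes to infinite volume, see the Appendix. It then gives dynamical localization and almost sure pure point spectrum in $I$.
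\end{Rem}

Let $\lambda_{\mathrm{HF}}$ be the infimum of all $\lambda_1>0$ such that the model is localized on $\R$ for every $\lambda\ge\lambda_1$. Let $\lambda_c$ be its value at $g=0$.

\begin{cor}\label{cor:threshold}
Under assumptions \ref{a1}--\ref{a5}, with $d,\rho,\eta$ fixed, $\limsup_{b\to0}\lambda_{\mathrm{HF}}\le\lambda_c$. If $d\ge2$ and $\rho$ has a bounded density, then $\lambda_c\le\lambda_{\mathrm{And}}$. If moreover this density is not a multiple of an indicator function, then $\lambda_c<\lambda_{\mathrm{And}}$, so that $\lambda_{\mathrm{HF}}<\lambda_{\mathrm{And}}$ for small $b$.
\end{cor}

The corollary rests on our second theorem, which is not tied to large disorder.

\begin{thm}\label{thm:stable}
Assume \ref{a1}--\ref{a5}, and fix $\eta$, $\lambda$ and an interval $I$. Suppose that one of the following holds for the Anderson model ($g=0$) at disorder $\lambda$.
\begin{enumerate}[label=(\roman*)]
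\item It is localized on $\{E:\dist(E,I)<\varsigma\}$ for some $\varsigma>0$.
\item There are $s\in(0,1)$ and $C,c>0$ with $\E|(A_\Lambda+\lambda V_\omega-E)^{-1}(m,n)|^s\le Ce^{-c|m-n|}$ for all finite $\Lambda$, $m,n\in\Lambda$ and $E\in I$.
\end{enumerate}
Then there is $b_0>0$ such that the interacting model at disorder $\lambda'$ is localized on $I$ whenever $|\lambda'-\lambda|+b<b_0$.
\end{thm}

\begin{Rem}
Theorem \ref{thm:stable} transfers to \eqref{eq:model} the known bounds of this kind at weak disorder and extreme energies \cite{Aiz}, and in one dimension \cite[Chapter 12]{AW}. Compare \cite[Theorem 3]{Mat} and \cite[Theorem 1]{MS}, where further conditions on the density are imposed.
\end{Rem}

One may ask whether Theorem \ref{thm:large} holds for every $g$ and every solution of the self-consistent equation. It does not.

\begin{prop}\label{prop:counter}
Let $\rho$ be uniform on $[-1,1]$, $F=\sin$ and $g=100$. There is a kernel with $\|a\|_S\le2$ and the following property. For every $\lambda\ge1$ and every integer $r\ge2$, there are a finite set $\Lambda$, sites $m,n\in\Lambda$ with $|m-n|=r$, and a measurable choice of solution in $\Lambda$, such that $\E(Q^\Lambda_{\R,\Lambda}(m,n))\ge1/(3\lambda^2)$.
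\end{prop}

We do not decide whether special solutions, such as free energy minimizers, are localized when assumption \ref{a6} fails. Unlike \cite{Mat}, we also give no equation for an admissible threshold at fixed $g\ne0$.

\subsection{Proof strategy: peaks and resonances}
Write $v=\lambda\omega$, and let $U=v+gV_{\eff}$ be the full potential.
\begin{enumerate}[label=(\roman*)]
\item Step 1 (Section \ref{sec:det}). The map $v\mapsto U$ is analytic, uniformly in the volume. To first order, a summable change of $v$ produces a one-site change of $U$.
\item Step 2 (Section \ref{sec:res}). Resonances of widths $\eps,\eps^q,\eps^{q^2},\dots$ obey a product bound, even when they are nested in space. The reason is that they constrain different binary digits of $v$.
\item Step 3 (Section \ref{sec:geom}). If $\log|\psi|$ varies little over a long distance, then there is a large connected set which contains many bad blocks, or narrow peaks of large total prominence.
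\item Step 4 (Section \ref{sec:crit}). A narrow peak of prominence $h$ gives a resonance of width $e^{-h/2}$. Summing over connected sets yields a finite volume criterion and Theorem \ref{thm:large}.
\end{enumerate}
The other results are proved in Section \ref{sec:rest}.

\section{Deterministic bounds on the effective potential}\label{sec:det}

We begin with contour estimates of the kind used in \cite{AG,MS}. Let $T$ be a self-adjoint matrix and $\|B\|\le\eta/4$. Let $\Gamma$ be the positively oriented boundary of $\{|\mathrm{Im}\,z|<\eta/2\}$. Then
\[
\|(z-T-B)^{-1}\phi\|\le2\|(z-T)^{-1}\phi\|\quad(z\in\Gamma),\qquad \int_\Gamma\|(z-T)^{-1}\phi\|^2|dz|=\frac{4\pi}{\eta}\|\phi\|^2 .
\]
Since $F(T+B)-F(T)=\frac1{2\pi i}\int_\Gamma F(z)(z-T)^{-1}B(z-T-B)^{-1}dz$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:FTB}
\|F(T+B)\|\le2\|F\|_\infty .
\end{equation}

Fix a finite $\Lambda$ and set $\cN(U)(n)=F(A_\Lambda+U)(n,n)$. For real $U$ put $T=A_\Lambda+U$ and $\chi=-D\cN(U)$, so that $\chi(n,m)=-\frac1{2\pi i}\int_\Gamma F(z)[(z-T)^{-1}(m,n)]^2dz$. Define $\nu>0$ by $2d(e^\nu-1)=\eta/4$. Taking $B=e^{\nu|\cdot-n|}A_\Lambda e^{-\nu|\cdot-n|}-A_\Lambda$ above, we obtain
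\begin{equation}\label{eq:CT}
|F(T)(m,n)|\le2\|F\|_\infty e^{-\nu|m-n|},\qquad |\chi(n,m)|\le\bar\chi(n,m):=\frac{8\|F\|_\infty}{\eta}e^{-2\nu|m-n|}.
\end{equation}
Let $(E_i,\psi_i)$ be a real orthonormal eigenbasis of $T$, and let $F[E,E']$ be the divided difference of $F$. First order perturbation theory gives, for real $f$,
\begin{equation}\label{eq:form}
\langle f,\chi f\rangle=-\sum_{i,j}F[E_i,E_j]\,\langle\psi_i,f\psi_j\rangle^2,\qquad\text{where}\quad \sum_{i,j}\langle\psi_i,f\psi_j\rangle^2=\|f\|_2^2.
\end{equation}
Thus $\chi$ is symmetric, $\|\chi\|\le L_F$, and $\chi\ge0$ if $F$ is non-increasing. Finally, set
\begin{equation}\label{eq:bstar}
b_*=\eta\Big(16\sum_{x\in\Z^d}e^{-2\nu|x|}\Big)^{-1}.
\end{equation}

The self-consistent equation in $\Lambda$ is equivalent to $\Theta(U)=v$, where $\Theta(U)=U-ga_\Lambda\cN(U)$.

\begin{lem}\label{lem:structure}
Under assumptions \ref{a4}--\ref{a6} there are $K\ge1$ and a nonnegative matrix $\overline W$ on $\Z^d$ with $\|\overline W\|_S\le K$ such that the following holds. For each finite $\Lambda$, the map $\Theta$ is a bijection of $\R^\Lambda$. At each $v\in\R^\Lambda$, its inverse $U(\cdot)$ has these properties.
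\begin{enumerate}[label=(\roman*)]
\item $\|U(v)-v\|_\infty\le b\le K$.
\item $U$ extends holomorphically to the complex ball $\|v'-v\|_\infty<1/K$, and $\|U(v')-U(v)\|_\infty\le1$ there.
\item For each $Z\subset\{x:|v(x)|>K\}$ there is a real matrix $W$ with $|W(x,y)|\le\overline W(x,y)$ and
\[
\one_ZW=0,\qquad \one_{Z^c}\,DU(v)\,W=\one_{Z^c}.
\]
\end{enumerate}
In case \ref{a6}(a), $K$ depends only on $d$ and $\eta$.
\end{lem}

\begin{proof}
For real $U$ let $Y=D\Theta(U)=1+ga_\Lambda\chi$, and let $Y_Z$ be its restriction to a set $Z$. We claim that there is $R'$ such that $Y^{-1}$, and $Y_Z^{-1}$ whenever $|U|>R'$ on $Z$, exist and are dominated entrywise by one fixed matrix with finite norm $\|\cdot\|_S$.

In case (a), the matrix $|g|\,|a|\bar\chi$, with $|a|$ taken entrywise, has $\|\cdot\|_S$ at most $1/2$. The Neumann series proves the claim with $R'=0$.

In cases (b) and (c) we first bound the inverses on $\ell^2$. In case (b) this follows from $\|ga_\Lambda\chi\|\le|g|\|a\|L_F<1$. In case (c),
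\[
Y^{-1}=1-ga_\Lambda\chi^{1/2}\big(1+\chi^{1/2}ga_\Lambda\chi^{1/2}\big)^{-1}\chi^{1/2},
\]
and the matrix in parentheses is at least $\min\{1,1+L_F\inf\sigma(ga)\}>0$. To treat $Y_Z$ in case (c), note that $F'$ is integrable and uniformly continuous on $\R$, so it vanishes at infinity. As $F$ is bounded,
\[
o_R:=\sup\{|F[E,E']|:\max(|E|,|E'|)>R\}\to0\quad\text{as }R\to\infty .
\]
Let $\Pi=\one_{[-R,R]}(T)$. If $|U|>R'$ on $Z$, then $\|\one_Z\Pi\|\le\|U\Pi\|/R'\le(R+2d)/R'$. By \eqref{eq:form},
\[
\|\chi\one_Z\|^2\le L_F\|\one_Z\chi\one_Z\|\le L_F\big(o_R+L_F\|\one_Z\Pi\|^2\big).
\]
Taking $R$ and then $R'$ large gives $\|ga_\Lambda\chi\one_Z\|\le1/2$, hence $\|Y_Z^{-1}\|\le2$.

We now use Wiener's lemma for matrices \cite{Bas,Sjo}: \emph{if a matrix $M$ on $\Z^d$ satisfies $\sum_k\sup_n|M(n,n+k)|<\infty$ and is invertible on $\ell^2$, then $M^{-1}$ satisfies the same condition.} There are countably many matrices $Y$ and $Y_Z$ with $\Lambda$ finite and $U$ rational. Place them on disjoint translates of their index sets, and put the identity on the remaining sites. By \eqref{eq:CT} and the uniform $\ell^2$ bounds, Wiener's lemma applies to the resulting matrix. So all the inverses are dominated by one summable function of $n-m$. Continuity in $U$ completes the proof of the claim.

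The map $\Theta$ is therefore a local diffeomorphism of $\R^\Lambda$. It is proper because $\|\Theta(U)-U\|_\infty\le b$. Hence it is a global diffeomorphism, and (i) holds.

By \eqref{eq:FTB}, $\Theta(U)-U$ is holomorphic and bounded by $2b$ in $\ell^\infty$ for $\|\mathrm{Im}\,U\|_\infty<\eta/4$. Cauchy's estimates bound $D^2\Theta$ near $\R^\Lambda$, uniformly in $\Lambda$. Let $Y$ be evaluated at $U(v)$. Then $U\mapsto U-Y^{-1}(\Theta(U)-v')$ is a contraction of a small complex $\ell^\infty$ ball around $U(v)$ when $\|v'-v\|_\infty$ is small, with both radii independent of $v$ and $\Lambda$. This gives (ii).

For (iii), take $K\ge R'+b$ and $W=Y(\one_{Z^c}-Y_Z^{-1}\one_ZY\one_{Z^c})$. The two identities hold because $DU(v)=Y^{-1}$. The claim and \eqref{eq:CT} provide $\overline W$.
\end{proof}

The lemma remains true if $K$ is increased. From now on we take $K\ge C_\rho\lambda^{-\tau}$, so that $\Prob(v(x)\in J)\le K|J|^\tau$ for all intervals $J$. We fix finite sets $\Lambda'\subset\Lambda$ and write $H=A_{\Lambda'}+U(v)$ on $\ell^2(\Lambda')$. No constant below depends on $\Lambda$ or $\Lambda'$.

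\section{Joint bounds on resonances}\label{sec:res}

Let $q=\lceil4/\tau\rceil$ and $\theta=1/(7dq)$.

\begin{dfn}
A set $S\subset\Lambda'$ is \emph{$\eps$-resonant at $E$} if for each $y\in S$ there is a real function $\phi_y$ on $\Lambda'$, supported in
\[
D_y=\{x\in\Lambda':|x-y|\le\eps^{-\theta}\}\setminus(S\setminus\{y\}),
\]
such that $\phi_y(y)=\|\phi_y\|_\infty=1$ and $\|(H-E)\phi_y\|_\infty\le\eps$.
\end{dfn}

We call $\eps$ \emph{admissible} if $\eps=2^{-qi}\le\eps_*$ with $i\in\mathbb N$. Here $\eps_*=\eps_*(d,\tau,K)>0$ is taken small enough for the inequalities in the next proof.

\begin{prop}\label{prop:res}
Let $\eps$ be admissible and $\eps_j=\eps^{q^{j-1}}$.
\begin{enumerate}[label=(\alph*)]
\item For all $E\in\R$ and all sets $S_1,\dots,S_r\subset\Lambda'$,
\[
\Prob\big(S_j\text{ is $\eps_j$-resonant at $E$ for }j=1,\dots,r\big)\le\prod_j\eps_j^{\tau|S_j|/2}.
\]
\item For $y\ne y'$ and each interval $J$ with $|J|\le1$,
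\[
\Prob\big(\{y,y'\}\text{ is $\eps$-resonant at some }E\in J\big)\le\eps^{\tau/2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak M$ be the set of product probability measures on $\R^\Lambda$ whose factors give each interval $J$ mass at most $K|J|^\tau$. A \emph{$\delta$-cell} is a product of intervals $[l\delta,(l+1)\delta)$ with $l\in\Z$. Write $\eps=\delta^q$, so that each $\delta$-cell is a union of $\eps$-cells. Fix $S$ with $|S|=k\ge1$. Let $\cR$ be the union of the $\eps$-cells containing a point $v$ for which $S$ is $\eps$-resonant at $E$. We will show that
\begin{equation}\label{eq:onestep}
\sup_{\mu\in\mathfrak M}\int f\,\one_{\cR}\,d\mu\le\eps^{\tau k/2}\sup_{\mu\in\mathfrak M}\int f\,d\mu
\end{equation}
for each bounded $f\ge0$ which is constant on $\delta$-cells. Let $\cR_j$ be the set $\cR$ for $(S_j,\eps_j)$. Then (a) follows by applying \eqref{eq:onestep} for $j=r,\dots,1$, with $f=\prod_{i<j}\one_{\cR_i}$.

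\emph{Polynomial approximation.} Fix a $\delta$-cell $\Delta$ with lower corner $v_0$. Let $\widetilde U$ be the Taylor polynomial of $U$ of degree $q$ at $v_0$. By Lemma \ref{lem:structure}(ii), the term of degree $i\ge1$ in the Taylor series has norm at most $(K\|v-v_0\|_\infty)^i$. So $\|DU\|_{\infty,\infty}\le K$ at every real point, and on $\Delta$
\begin{equation}\label{eq:taylor}
\|\widetilde U-U\|_\infty\le2(K\delta)^{q+1}\le\eps,\qquad\|D\widetilde U-DU(v_0)\|_{\infty,\infty}\le8K^2\delta .
\end{equation}
Lemma \ref{lem:structure}(iii) with $Z=\emptyset$ gives $\|DU(v_0)^{-1}\|_{\infty,\infty}\le K$. Hence $\widetilde U$ is a local diffeomorphism on $\Delta$.

Let $H_y(v)=A_{D_y}+\widetilde U(v)$ on $\ell^2(D_y)$. The discriminant of $A_{D_y}+u$ is a nonzero polynomial in the potential $u$. Therefore all the $H_y(v)$ have simple spectrum on an open set $\Omega\subset\Delta$ of full measure, where their ordered eigenvalues are smooth. Put
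\[
N=(3\eps^{-\theta})^d=3^d\delta^{-1/7}\ge|D_y|,\qquad t=2(K+2)\eps N^{1/2}\le1 .
\]

\emph{Resonant eigenvalues.} Let $v\in\cR\cap\Omega$, and take the functions $\phi_y$ from a resonant point of the same $\eps$-cell. By \eqref{eq:taylor}, $\|(H_y(v)-E)\phi_y\|_2\le t/2$. So the spectral component of $\phi_y$ outside $[E-t,E+t]$ has norm at most $1/2$, and the component inside has value at least $1/2$ at $y$. Since $\|\phi_y\|_2^2\le N$, the matrix $H_y(v)$ has an eigenvalue $e_y$ and a normalized eigenvector $\psi_y$ with
\begin{equation}\label{eq:eig}
|e_y-E|\le t,\qquad\psi_y(y)^2\ge1/(4N^2).
\end{equation}
Let $Z=\{x:|v_0(x)|>N^2\text{ and }|v_0(x)-E|>N^2\}$. On $Z$ we have $|\widetilde U(v)-e_y|\ge N^2/2$. The eigenvalue equation then gives $\|\one_Z\psi_y\|_2^2\le16d^2N^{-4}$. In particular $S\cap Z=\emptyset$.

\emph{A Jacobian bound.} Take $W$ from Lemma \ref{lem:structure}(iii) for $v_0$ and $Z$. For $y,y'\in S$ set
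\[
M(y,y')=\langle\nabla e_y,W\delta_{y'}\rangle=\sum_x\psi_y(x)^2\,(D\widetilde U(v)W)(x,y').
\]
Write $D\widetilde U\,W=\one_{Z^c}+\one_ZDU(v_0)W+(D\widetilde U-DU(v_0))W$. As $\psi_y$ vanishes on $S\setminus\{y\}$,
\begin{equation}\label{eq:rows}
\sum_{y'\in S}\big|M(y,y')-\psi_y(y)^2\delta_{yy'}\big|\le16d^2K^2N^{-4}+8K^3\delta\le1/(16N^2).
\end{equation}
By \eqref{eq:eig} and Gershgorin's theorem, $|\det M|\ge(8N^2)^{-k}$.

For $X\subset\Lambda$ with $|X|=k$, let $c_X$ be the permanent of $(\overline W(x,y))_{x\in X,y\in S}$. These numbers do not depend on $\Delta$, and $\sum_Xc_X\le K^k$. Put $\Phi_X=0$ on $\Delta$ if $X\cap Z\ne\emptyset$. Otherwise put
\[
\Phi_X=\one_\Omega\sum_{e}\one\big[\,|e_y-E|\le t\text{ for all }y\in S\,\big]\,\Big|\det\frac{\partial e}{\partial v_X}\Big|,
\]
where $e=(e_y)_{y\in S}$ runs over all choices of one eigenvalue of each $H_y$. The Cauchy-Binet formula for $\det M$ shows that, almost everywhere on $\Delta$,
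\begin{equation}\label{eq:CB}
\one_{\cR}\le(8N^2)^k\sum_Xc_X\Phi_X .
\end{equation}

\emph{Counting solutions.} Fix the coordinates outside $X$, and $s\in\R^S$. Suppose that $v\in\Omega$ solves $e(v)=s$ for some choice $e$ with $\det(\partial e/\partial v_X)\ne0$. The spectra are simple, so this choice is unique and $v_X$ is a nondegenerate solution of
\[
\det(H_y(v)-s_y)=0,\qquad y\in S.
\]
These are $k$ polynomial equations of degree at most $qN$ in $k$ unknowns. By B\'ezout's theorem \cite[Lemma 1]{Mil} they have at most $(qN)^k$ nondegenerate solutions. Writing $\Delta=\Delta_X\times\Delta_{X^c}$, the area formula gives
\begin{equation}\label{eq:area}
\int_{\Delta_X}\Phi_X\,dv_X\le(2tqN)^k\le(4tq^2N^2)^k .
\end{equation}

\emph{Averaging.} We have now defined $\Phi_X$ on every $\delta$-cell. Replace it by its Lebesgue average over each $\eps$-cell. Then \eqref{eq:CB} holds everywhere, because $\cR$ is a union of $\eps$-cells, and \eqref{eq:area} remains true. For $\mu\in\mathfrak M$ it follows that
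\[
\int_{\Delta_X}\Phi_X\,d\mu_X\le(K\eps^{\tau-1}\cdot4tq^2N^2)^k .
\]
By the definition of $Z$, $\Phi_X$ vanishes unless each $v(x)$, $x\in X$, lies in a fixed union of at most $6N^2/\delta$ intervals $[l\delta,(l+1)\delta)$. This union has measure at least one. Replacing the factors of $\mu$ in $X$ by the uniform law on it therefore gives a measure $\mu'\in\mathfrak M$. Summing over the cells $\Delta_X$, we get
\[
\int f\,\Phi_X\,d\mu\le\big(K\eps^{\tau-1}\cdot4tq^2N^2\cdot6N^2/\delta\big)^k\int f\,d\mu' .
\]
With \eqref{eq:CB}, this gives \eqref{eq:onestep} with $\eps^{\tau/2}$ replaced by
\[
CN^{13/2}\eps^\tau\delta^{-1}=C'\eps^\tau\delta^{-27/14}\le\eps^\tau\delta^{-2}\le\eps^{\tau/2},
\]
where $C,C'$ depend only on $d,\tau,K$. This proves (a).

\emph{Proof of (b).} Let $S=\{y,y'\}$, and let $\cR$ be the union of the $\eps$-cells which meet the event in (b). Define $Z$ using a fixed $E\in J$. For $v\in\cR\cap\Omega$ we find as before eigenvalues $e_y,e_{y'}$ within $1+t$ of $E$, with $|e_y-e_{y'}|\le2t$. The lower bound in \eqref{eq:eig} and the estimate \eqref{eq:rows} still hold. Hence
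\[
\langle\nabla(e_y-e_{y'}),W\delta_y\rangle=M(y,y)-M(y',y)\ge1/(8N^2).
\]
So \eqref{eq:CB} holds with $k=1$, $c_{\{x\}}=\overline W(x,y)$ and, for $x\notin Z$,
\[
\Phi_{\{x\}}=\one_\Omega\sum_e\one\big[\,|e_y-e_{y'}|\le2t\,\big]\,|\partial_{v(x)}(e_y-e_{y'})| .
\]
A solution of $e_y-e_{y'}=s$ with nonzero derivative gives a nondegenerate solution $(v(x),E')$ of $\det(H_y-E'-s)=\det(H_{y'}-E')=0$, and is determined by it. There are at most $(qN)^2$ of these. Thus the final bound in \eqref{eq:area} holds with $k=1$, and the averaging step with $f=1$ proves (b).
\end{proof}

\section{A pair of geometric lemmas}\label{sec:geom}

In this section, vertices $z,z'\in\Z^d$ are adjacent when $|z-z'|=1$. Fix $\gamma>0$ and a function $u:\Z^d\to[-\infty,\infty)$ which is finite at only finitely many vertices. Order the vertices by the value of $u$, breaking ties in a fixed way. The words \emph{higher} and \emph{lower} refer to this order.

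Let $u(p)$ be finite. We call $p$ \emph{flat} if it has no neighbor $z$ with $u(z)\ge u(p)+\gamma$. Its \emph{prominence} $\pi(p)$ is the minimum of $u(p)-\min_{\text{path}}u$ over all paths from $p$ to a higher vertex, with $\min\emptyset=\infty$. If $\pi(p)>0$, then $p$ has no higher neighbor and is flat. Set
\[
w(p)=\pi(p)+\gamma\,\one[p\text{ is flat}],\qquad w(\cA)=\sum_{p\in\cA}w(p).
\]
A \emph{hill} is a connected set $\cC$ on which $u$ is finite, such that each outside vertex adjacent to $\cC$ is lower than all of $\cC$. Its highest vertex is its \emph{summit}. Components of $\{u>t\}$ are hills.

\begin{lem}\label{lem:tree}
Let $\cC$ be a hill with summit $p$, and let $\emptyset\ne T\subset\cC$. There is a connected set $\cA$ with $T\cup\{p\}\subset\cA\subset\cC$ and
\begin{equation}\label{eq:tree}
\gamma(|\cA|-1)\le\sum_{z\in T}\big(u(p)-u(z)\big)+2w(\cA\setminus\{p\}).
\end{equation}
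\end{lem}

\begin{proof}
We use induction on $|\cC|$, the case $|\cC|=1$ being trivial. Let $z_*$ be the lowest vertex of $\cC$. The components $\cC_1,\cC_2,\dots$ of $\cC\setminus\{z_*\}$ are hills, with summits $p_1=p,p_2,\dots$. Each $\cC_i$ contains a neighbor $z_i$ of $z_*$. The vertex $p_i$ is flat. A path from $p_i$ to a higher vertex must leave $\cC_i$, so it meets a vertex where $u\le u(z_*)$. Hence
\begin{equation}\label{eq:wpi}
w(p_i)\ge u(p_i)-u(z_*)+\gamma .
\end{equation}

Suppose first that $z_*\notin T$. Let $\mathcal I=\{i\ge2:T\cap\cC_i\ne\emptyset\}$. If $\mathcal I$ is empty, apply the induction hypothesis to $\cC_1$. Otherwise apply it to $\cC_i$ and $(T\cap\cC_i)\cup\{z_i\}$ for each $i\in\mathcal I\cup\{1\}$. Let $\cA$ be the union of $\{z_*\}$ and the resulting sets $\cA_i$. With sums over $i\in\mathcal I\cup\{1\}$,
\[
\gamma(|\cA|-1)\le\sum_i\sum_{z\in T\cap\cC_i}\big(u(p_i)-u(z)\big)+\sum_i\big(u(p_i)-u(z_*)+\gamma\big)+2\sum_iw(\cA_i\setminus\{p_i\}).
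\]
Pick $j\in\mathcal I$. By \eqref{eq:wpi}, the middle sum is at most $u(p)-u(p_j)+2\sum_{i\in\mathcal I}w(p_i)$. Since $T\cap\cC_j\neq\emptyset$, the first sum plus $u(p)-u(p_j)$ is at most $\sum_{z\in T}(u(p)-u(z))$. This gives \eqref{eq:tree}.

Now suppose that $z_*\in T$. Its highest neighbor $z^+$ lies in $\cC$. Apply the previous case to $(T\setminus\{z_*\})\cup\{z^+\}$. If the resulting set contains $z_*$, it also works for $T$. If not, add $z_*$ to it. The left side of \eqref{eq:tree} grows by $\gamma$. On passing to $T$, the right side grows by at least $u(z^+)-u(z_*)+2w(z_*)\ge\gamma$.
\end{proof}

For $0<h\le\pi(p)$ with $h$ finite, the \emph{$h$-cap} of $p$ is the component of $\{u>u(p)-h\}$ containing $p$. It is a hill with summit $p$. \emph{The $h$-caps of distinct vertices are disjoint and not adjacent.} Indeed, let $p'$ be higher than $p$. The cap of $p'$ is a connected subset of $\{u>u(p)-h\}$. If it met or touched the cap of $p$, then that cap would contain $p'$.

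\begin{lem}\label{lem:caps}
Let $\gamma^3\ge128q$ and $h_j=q^{j-1}\gamma$ for $j\ge1$. Let $\cC$ be a component of $\{u>t\}$ with summit $p_0$. Suppose that a nonempty connected set $\cA_0\subset\cC$ satisfies $w(\cA_0\setminus\{p_0\})\ge\gamma|\cA_0|/4$. Then there is a connected set $\cA$ with $\cA_0\subset\cA\subset\cC$ such that
\begin{equation}\label{eq:alt}
\#\{p\in\cA:p\text{ is flat}\}\ge\frac{|\cA|}{32}\qquad\text{or}\qquad\sum_{j\ge1}h_j|P_j|\ge\frac{\gamma|\cA|}{16q}.
\end{equation}
Here $P_j$ is the set of $p\in\cA\setminus\{p_0\}$ with $\pi(p)\ge h_j$ whose $h_j$-cap lies within distance $h_j^3$ of $p$.
\end{lem}

\begin{proof}
Among the connected sets between $\cA_0$ and $\cC$, let $\cA$ maximize $w(\cA\setminus\{p_0\})-\gamma|\cA|/4$. The maximum is nonnegative.

Let $p\in\cA\setminus\{p_0\}$ have $\pi(p)\ge h=h_j$, and let $\cD$ be its $h$-cap. Since $\pi(p)\le u(p)-t$, we have $\cD\subset\cC\setminus\{p_0\}$. Suppose that $\cD$ contains a vertex $z$ with $|z-p|>h^3$. Lemma \ref{lem:tree} gives a connected $\cB\subset\cD$ containing $z$ and $p$, with
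\[
\gamma(|\cB|-1)\le h+2w(\cB\setminus\{p\}).
\]
Comparing $\cA$ with $\cA\cup\cB$ shows that $w(\cB\setminus\cA)\le\gamma(|\cB|-1)/4$. On $\cD\setminus\{p\}$ we have $\pi\le h$, and so $w\le2h$. Therefore
\[
\gamma h^3/2\le\gamma(|\cB|-1)/2\le h+4h(|\cA\cap\cD|-1)\le4h|\cA\cap\cD| .
\]
The $h_j$-caps are disjoint, so there are at most $8|\cA|/(\gamma h_j^2)$ such vertices $p$.

Now sum the inequality $w(p)\le2\gamma\one[p\text{ is flat}]+q\sum_jh_j\one[\pi(p)\ge h_j]$ over $\cA\setminus\{p_0\}$. This yields
\[
\frac{\gamma|\cA|}4\le2\gamma\,\#\{p\in\cA:p\text{ is flat}\}+q\sum_jh_j|P_j|+\frac{16q|\cA|}{\gamma^2}.
\]
The last term is at most $\gamma|\cA|/8$, and \eqref{eq:alt} follows.
\end{proof}

\section{Connected sets and localization: Proof of Theorem \ref{thm:large}}\label{sec:crit}

Fix an integer $\ell\ge2$. The \emph{cube} of $z\in\Z^d$ is $\ell z+\{0,\dots,\ell-1\}^d$. Let $B_z$ be its intersection with $\Lambda'$, and let $\widehat B_z$ be the set of sites of $\Lambda'$ at distance less than $\ell$ from the cube. Given $\gamma,\kappa>0$, we call $z$ \emph{good at $E$} if
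\begin{equation}\label{eq:good}
\max_{B_z}|\psi|\le e^{-\gamma}\max_{|z'-z|=1}\ \max_{B_{z'}}|\psi|
\end{equation}
for all real $\psi,U'$ on $\Lambda'$ which satisfy $(A_{\Lambda'}+U'-E)\psi=0$ and $|U'-v|\le\kappa$ on $\widehat B_z$. Empty maxima are zero. This is a semialgebraic condition on the variables $v(x)$, $x\in\widehat B_z$. In particular these events are independent for distinct vertices which are congruent modulo $3\Z^d$.

\begin{thm}\label{thm:crit}
Under assumptions \ref{a1}--\ref{a6} there are $p_*=p_*(d)>0$ and $C_*=C_*(d,\tau,K)$ with the following property. Let $\ell\ge2$, $\gamma\ge C_*\ln\ell$ and $\kappa>b$. Suppose that $\Prob(z\text{ is not good at }E)\le p_*$ for all finite $\Lambda'$, all $z$, and all $E$ in an interval $I$. Then the model is localized on $I$.
\end{thm}

\begin{proof}
Goodness is preserved when $\gamma$ is decreased. For large $C_*$ we may thus assume that $\eps_1=e^{-\gamma/2}$ is admissible, that $\gamma\ge4$ and $\gamma^3\ge128q$, and that the numbers $h_j=q^{j-1}\gamma$ and $\eps_j=e^{-h_j/2}$ satisfy
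\begin{equation}\label{eq:gamma}
(2d+1)e^{-h_j}\le\eps_j,\quad\ell(h_j^3+1)\le\eps_j^{-\theta},\quad\ell^d\sum_je^{-\tau h_j/8}\le1,\quad9^de^{2-\tau\gamma/(128q)}\le1 .
\end{equation}

Let $L=|m-n|$ and $k_0=\lfloor L/(4\ell)\rfloor$. Correlators are at most one, so we may assume that $L$ is large. For an interval $J\subset I$ with $|J|\le1$, let $\mathcal E_J$ be the event that $H\psi=E\psi$ for some $E\in J$ and some real $\psi$ with
\begin{equation}\label{eq:psi}
|\psi(x)|\le(1+\dist(x,\{m,n\}))^d\ \text{ for all }x,\qquad|\psi(m)|,|\psi(n)|\ge e^{-k_0/8}.
\end{equation}
The main task is to prove that, uniformly in $J$,
\begin{equation}\label{eq:EJ}
\Prob(\mathcal E_J)\le Ce^{-cL}.
\end{equation}

Given such $\psi$ and $E$, we apply Section \ref{sec:geom} to $u(z)=\ln\max_{B_z}|\psi|$. Let $x_z\in B_z$ be a site where this maximum is attained. Let $\cD$ be a component of $\{u>t\}$ with summit $p$. Define $\phi$ to be $\psi/\psi(x_p)$ on the sites within distance one of the cubes of $\cD$, and zero elsewhere. The vector $(H-E)\phi$ involves only values of $\psi$ at distance one or two from the union of these cubes, and there $|\psi|\le e^t$. Hence
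\begin{equation}\label{eq:quasi}
\phi(x_p)=\|\phi\|_\infty=1,\qquad\|(H-E)\phi\|_\infty\le2d\,e^{t-u(p)}.
\end{equation}
Also, $\phi$ vanishes on $B_z$ if $z$ is neither in $\cD$ nor adjacent to it.

Let $z_m,z_n$ be the vertices whose cubes contain $m,n$. Let $\cC_m,\cC_n$ be their components in $\{u>-k_0/4\}$.

\emph{Case 1: all vertices of $\cC_m$ and $\cC_n$ are at distance less than $k_0$ from $z_m$ and $z_n$, respectively.} Since $|z_m-z_n|\ge4k_0-1$, these components are distinct. Their summits $p,p'$ have $u\ge-k_0/8$. Let $\eps$ be the smallest admissible number above $2de^{-k_0/8}$. For large $L$ we have $\eps^{-\theta}\ge L$, so \eqref{eq:quasi} shows that $\{x_p,x_{p'}\}$ is $\eps$-resonant at $E$. There are at most $L^{2d}$ possible pairs. By Proposition \ref{prop:res}(b), this case has probability at most $L^{2d}\eps^{\tau/2}$.

\emph{Case 2: one of the components, say $\cC_m$, contains a vertex $z$ with $|z-z_m|\ge k_0$.} Let $p_0$ be its summit. If a connected set of size $k\ge k_0$ contains $z_m$ and $p_0$, then \eqref{eq:psi} gives $u(p_0)\le d\ln(\ell k)$. For large $L$ this implies
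\begin{equation}\label{eq:osc}
\max_{\cC_m}u-\min_{\cC_m}u\le d\ln(\ell k)+k_0/4\le k/2 .
\end{equation}
Let $\cA_0$ be given by Lemma \ref{lem:tree} for $T=\{z_m,z\}$. Then $|\cA_0|\ge k_0\geq 4$, and \eqref{eq:osc} gives $\gamma(|\cA_0|-1)\le|\cA_0|+2w(\cA_0\setminus\{p_0\})$. As $\gamma\ge4$, the hypothesis of Lemma \ref{lem:caps} holds. We obtain a connected set $\cA\ni z_m,p_0$ of size $k\ge k_0$ which satisfies \eqref{eq:alt}. By \eqref{eq:osc}, $P_j$ is empty unless $h_j\le k/2$.

For each $k$ fix an $e^{-k/2}$-dense subset of $J$ with at most $2e^{k/2}$ points. Let $E'$ be a point of it nearest to $E$. For large $L$ we have $b+e^{-k/2}\le\kappa$, so the flat vertices of $\cA$ are not good at $E'$. Moreover, the $h_j$-caps are disjoint and not adjacent. By \eqref{eq:quasi} and \eqref{eq:gamma}, each set $S_j=\{x_p:p\in P_j\}$ is therefore $\eps_j$-resonant at $E'$.

Now fix $\cA$ and $E'$. By independence, the probability that at least $k/32$ vertices of $\cA$ are not good at $E'$ is at most $2^kp_*^{k/(32\cdot3^d)}$. We choose $p_*$ so that this is at most $(9^de)^{-k}$. Consider next the event that there are sets $S_j\subset\bigcup_{z\in\cA}B_z$, each $\eps_j$-resonant at $E'$, with $\sum_jh_j|S_j|\ge\gamma k/(16q)$. By Proposition \ref{prop:res}(a) and \eqref{eq:gamma}, its probability is at most
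\[
\sum_{(S_j)}\prod_je^{-\tau h_j|S_j|/4}\le e^{-\tau\gamma k/(128q)}\prod_j\big(1+e^{-\tau h_j/8}\big)^{k\ell^d}\le(9^de)^{-k}.
\]
There are at most $9^{dk}$ connected sets of size $k$ containing $z_m$, since each is the range of a walk of length at most $2k$ from $z_m$. Counting also the symmetric case of $\cC_n$, Case 2 has probability at most $\sum_{k\ge k_0}8e^{-k/2}$. This proves \eqref{eq:EJ}.

\emph{Summation over energies.} Let $J$ run over the nonempty sets $I\cap[l,l+1)$, $l\in\Z$. Put $r_J=\Prob(\dist(v(0),J)\le K+2de)$, so that $\sum_Jr_J\le C$. Suppose that $\dist(v(x),J)>K+2de$ for all $x\in\Lambda'$ within distance $L/3$ of $m$. At each such site, the eigenvalue equation bounds $|\psi|$ by $e^{-1}$ times its largest neighboring value. Then $|\psi(m)|\le e^{-\lfloor L/3\rfloor}L^d$, which contradicts \eqref{eq:psi}. The same holds at $n$, so $\Prob(\mathcal E_J)\le L^{2d}r_J^2$. Taking the geometric mean with \eqref{eq:EJ}, we get
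\[
\Prob\Big(\bigcup_J\mathcal E_J\Big)\le CL^de^{-cL/2}.
\]

Finally, let $(E_i,\psi_i)$ be a real orthonormal eigenbasis of $H$, and set
\[
\alpha_i^2=\sum_x\psi_i(x)^2(1+\dist(x,\{m,n\}))^{-2d},\qquad\text{so that}\quad\sum_i\alpha_i^2\le C .
\]
Each $\psi_i/\alpha_i$ satisfies the first condition in \eqref{eq:psi}. Outside $\bigcup_J\mathcal E_J$ it fails the second when $E_i\in I$. There we have
\[
Q^{\Lambda'}_{I,\Lambda}(m,n)\le\sum_{E_i\in I}|\psi_i(m)\psi_i(n)|\le e^{-k_0/8}\sum_i\alpha_i^2 ,
\]
and \eqref{eq:loc} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For $\lambda\ge1$ we can take $K$ independent of $\lambda$. Let $\ell=2$, $\gamma=C_*\ln2$, $\kappa=K+1$ and $R=\kappa+2de^\gamma$. If $|v(x)-E|\ge R$ on $B_z$, the eigenvalue equation shows that $z$ is good at $E$. This condition fails with probability at most $2^dC_\rho(2R/\lambda)^\tau$, which is below $p_*$ for large $\lambda$. Theorem \ref{thm:crit} then applies with $I=\R$. In case \ref{a6}(a), all these constants depend only on $d,\eta,\tau$ and $C_\rho$.
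\end{proof}

\section{Proofs of Theorem \ref{thm:stable}, Corollary \ref{cor:threshold} and Proposition \ref{prop:counter}}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Fix one value of $K$ for all $b\le b_*$ and $\lambda'\ge\lambda/2$. For $E\in I$, let $H_0=A_{\widehat B_z}+\lambda V_\omega$ and $G=(H_0-E)^{-1}$. We claim that, for some $c>0$,
\begin{equation}\label{eq:initial}
\|G\|\le e^{\sqrt\ell},\qquad|G(x,x')|\le e^{-c\ell}\quad\text{whenever }|x-x'|\ge\ell-1,
\end{equation}
with probability tending to one as $\ell\to\infty$, uniformly in $\Lambda',z$ and $E$.

Let $\eps$ be the smallest admissible number above $e^{-\sqrt\ell}$. If $H_0$ has an eigenvalue within $\eps$ of $E$, divide an eigenvector by an entry of largest modulus. For large $\ell$ this shows that some singleton is $\eps$-resonant for $H_0$. By Proposition \ref{prop:res}(a) with $g=0$, this has probability at most $(3\ell)^d\eps^{\tau/2}$. This proves the first bound.

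Under (ii), the second bound follows from Markov's inequality. Under (i), let $I_\varsigma$ be the enlarged interval and let $Q_{I_\varsigma}$ be the correlator of $H_0$. Write $1/s=f(s)+e^{-Ts^2}/s$ with $T>0$. The function $f$ is entire and bounded by $2e^T$ on $|\mathrm{Im}\,s|\le1$. Let $\nu_1$ be the rate in \eqref{eq:CT} for $\eta=1$. Then
\[
|G(x,x')|\le4e^{T-\nu_1|x-x'|}+\|G\|\,Q_{I_\varsigma}(x,x')+e^{-T\varsigma^2}/\varsigma .
\]
Take $T=\nu_1\ell/2$ and apply Markov's inequality to $Q_{I_\varsigma}$. The claim follows.

Let $\kappa=e^{-\ell}$, and suppose that \eqref{eq:initial} holds and $|U'-\lambda\omega|\le2\kappa$ on $\widehat B_z$. For large $\ell$, the inverse $G'=(A_{\widehat B_z}+U'-E)^{-1}$ exists and $\|G'-G\|\le4e^{2\sqrt\ell-\ell}$. If $(A_{\Lambda'}+U'-E)\psi=0$ on $\widehat B_z$, then for $x\in B_z$
\[
\psi(x)=-\sum G'(x,x')\psi(x''),
\]
summed over nearest neighbors $x'\in\widehat B_z$, $x''\in\Lambda'\setminus\widehat B_z$. There are at most $2d(3\ell)^d$ terms. In each one, $|x-x'|\ge\ell-1$ and $x''$ lies in the cube of a neighbor of $z$. So \eqref{eq:good} holds with $\gamma=C_*\ln\ell$ once $\ell$ is large.

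Fix such an $\ell$ for which \eqref{eq:initial} fails with probability at most $p_*/2$. If $|\lambda'-\lambda|$ is small, then $|\lambda'-\lambda||\omega|\le\kappa$ on $\widehat B_z$ with probability at least $1-p_*/2$. When both events occur, $z$ is good at $E$ for $v=\lambda'\omega$. Theorem \ref{thm:crit} applies as soon as $b<\min\{\kappa,b_*\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Let $\lambda_1>\lambda_c$. Theorem \ref{thm:large} gives one $\lambda_0\geq\lambda_1$ for all $b\le b_*$. Cover $[\lambda_1,\lambda_0]$ by finitely many of the neighborhoods given by Theorem \ref{thm:stable}(i) with $I=\R$. It follows that $\lambda_{\mathrm{HF}}\le\lambda_1$ for small $b$.

Now let $\rho$ also denote a bounded density. The self-avoiding walk expansion of \cite{Sch} uses only the one-site bound $\Gamma_s=\sup_{\zeta\in\mathbb C}\E|\lambda\omega(0)-\zeta|^{-s}$. It shows that hypothesis (ii) of Theorem \ref{thm:stable} holds on $\R$ whenever $\mu_d\Gamma_s<1$. If $\rho^*$ is the symmetric decreasing rearrangement of $\rho$, then
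\[
\lambda^s\Gamma_s\le\int\rho^*(x)|x|^{-s}dx\le\frac{(2\|\rho\|_\infty)^s}{1-s}.
\]
The last inequality is strict unless $\rho$ is a multiple of an indicator function. Take $s=1-1/\ln(\lambda_{\mathrm{And}}/(2\|\rho\|_\infty))$, which lies in $(0,1)$ for $d\ge2$. By \eqref{eq:And}, the right side equals $\lambda_{\mathrm{And}}^s/\mu_d$. Thus $\mu_d\Gamma_s<1$ for all $\lambda>\lambda_{\mathrm{And}}$. In the strict case this holds on a half-line starting below $\lambda_{\mathrm{And}}$. Theorem \ref{thm:stable} with $b=0$ gives the assertions about $\lambda_c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
For all integers $r\ge2$ and $M\ge1$ choose pairwise disjoint sets $\Lambda_{r,M}$ as follows. Each consists of a straight segment with endpoints $m,n$ at distance $r$ and, for each site $x$ of the segment, a set $\Sigma_x$ of $M$ further sites. The sets $\Sigma_x$ are disjoint, and their sites have no neighbors in $\Lambda_{r,M}$. Put $a(y,y)=1$ and $a(x,y)=1/M$ for $y\in\Sigma_x$. Let all other entries vanish. Then $\|a\|_S\le2$.

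In $\Lambda=\Lambda_{r,M}$, the equation at $y\in\Sigma_x$ reads $V_{\eff}(y)=\sin(v(y)+100V_{\eff}(y))$. By the intermediate value theorem, its largest solution is at least $1/2$ and its smallest is at most $-1/2$. Moreover $V_{\eff}(x)$ is the average of $V_{\eff}$ over $\Sigma_x$. By choosing between these two solutions at each $y$, we can bring $U(x)-v(x)$ within $200/M$ of any number in $[-50,50]$, independently for each $x$ in the segment.

With probability $\lambda^{-2}$ we have $|v(m)|,|v(n)|\le1$. On this event we can approximate the potentials with $U(m)=0$, $U(n)=t\in[-10,10]$, and fixed interior values satisfying $50\le|U(x)|\le\lambda+50$. For these potentials, the operator on the segment has simple spectrum and exactly two eigenvalues in $[-12,12]$. The lower one is within $2$ of $\min\{0,t\}$. Its normalized eigenvector $\psi$ has norm at most $1/19$ on the interior. The eigenvalue equation gives $|\psi(m)|\le1/8$ at $t=-10$, and $|\psi(n)|\le1/8$ at $t=10$. So for some $t$ we have $\psi(m)^2=\psi(n)^2>0.49$, and the correlator exceeds $0.49$.

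The spectrum on a segment is always simple, so the correlator is uniformly continuous on bounded sets of potentials. For $M$ large depending on $r$ and $\lambda$, one of the finitely many solutions above therefore has $Q^\Lambda_{\R,\Lambda}(m,n)\ge1/3$ on this event. Choosing the first solution with the largest correlator is measurable.
\end{proof}

\appendix
\section{The infinite volume operator}

\subsection{Existence and uniqueness}
Fix $v\in\R^{\Z^d}$ and let $\Lambda_L=[-L,L]^d\cap\Z^d$. The finite volume effective potentials are uniformly bounded, so a subsequence converges pointwise. Finitely supported vectors form a core for the limiting operator, so the operators converge in the strong resolvent sense. By dominated convergence, the limit solves \eqref{eq:model}.

Let $U,U'$ be the full potentials of two solutions. In $\Lambda_L$ we have $\cN(U)-\cN(U')=-\chi_L(U-U')$, where $\chi_L$ is the average of $\chi$ along the segment from $U'$ to $U$. Let $\chi_\infty$ be an entrywise limit point of $\chi_L$. It is symmetric, obeys \eqref{eq:CT}, has norm at most $L_F$, and is nonnegative in case (c). Passing to the limit gives $(1+ga\chi_\infty)(U-U')=0$. As in Lemma \ref{lem:structure}, the Neumann series or Wiener's lemma shows that $1+ga\chi_\infty$ is invertible on $\ell^\infty$. Hence $U=U'$. In particular, the whole sequence $H_{\omega,\Lambda_L}$ converges to $H_\omega$ in the strong resolvent sense.

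\subsection{Convergence of the bounds}
For open $I$, the supremum defining the correlator may be restricted to continuous $\varphi$ with compact support in $I$. The correlator is therefore lower semicontinuous under strong resolvent convergence. By Fatou's lemma, \eqref{eq:loc} implies the same bound for $H_\omega$. Pure point spectrum in $I$ then follows from the RAGE theorem, see \cite[Chapter 7]{AW}.

\end{document}
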